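# Finding the best coin in one pass: the exact constant and instance-optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi and Wang showed that the most biased of $n$ streaming coins can be found with one coin of memory and $O(n\varepsilon^{-2}\ln(1/\delta))$ tosses, where $\varepsilon$ is the gap and $\delta$ is the error probability. We sharpen this in two ways, still with one pass and one coin of memory.

First, we determine the worst-case constant. As $\varepsilon\to0$ and $n\varepsilon\to\infty$, the optimal number of tosses is $(\frac12+o(1))\,n\varepsilon^{-2}\ln(1/\delta)$, for every $\delta\le1/2$.

Second, we determine the cost of an individual stream. For fixed $\varepsilon$, as $\delta\to0$ and $n\to\infty$, it is
$$(1+o(1))\ln\frac1\delta\;\sum_i\frac{1}{\mathrm{kl}(\mu_i,\ \max_{r\le i}\mu_r+\varepsilon)},$$
provided the biases stay away from $0$ and $1-\varepsilon$.

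Both lower bounds hold even with memory $o(n)$. We also show that, as $\delta\to0$, a second pass reduces the worst-case constant by a factor of exactly 4.

## 1. Introduction

### 1.1 Model

Coins $1,\dots,n$ arrive in an arbitrary order fixed in advance. Tosses are independent, and those of coin $i$ have unknown mean $\mu_i$. Our upper bounds hold for any distributions on $[0,1]$. Our lower bounds use Bernoulli coins.

An algorithm has *memory* $m$ if it retains at most $m$ earlier coins when a new coin arrives. It may toss only the arriving coin and the retained ones. An *offline* algorithm may toss any coin at any time.

Let $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$, $L=\ln(1/\delta)$ and $\mu^*=\max_i\mu_i$. Let $N$ be the total number of tosses.

- An algorithm is **gap-correct** if it outputs the best coin with probability at least $1-\delta$ whenever that coin's mean exceeds all others by at least $\varepsilon$.
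- It is **PAC** if, on every instance, it outputs a coin of mean greater than $\mu^*-\varepsilon$ with probability at least $1-\delta$.

Every PAC algorithm is gap-correct. Our algorithms are PAC, while our lower bounds assume only gap-correctness.

We write $\mathrm{kl}(x,y)$ for the Bernoulli relative entropy. The letter $C$ denotes absolute constants that may change from line to line.

### 1.2 Best previous results

**One pass.** Assadi and Wang [1] gave a gap-correct algorithm with memory 1 and $O(nL/\varepsilon^2)$ tosses. This order is optimal in the worst case [7]. Jin, Huang, Tang and Xiao [4] obtained the PAC guarantee with memory 1 and $O(nL/\varepsilon^2)$ expected tosses. Neither result has a sharp constant, and both algorithms spend $\Omega(L/\varepsilon^2)$ tosses per arriving coin on every instance.

**Constants.** Hassidim, Kupfer and Singer [3] gave an offline PAC algorithm whose cost converges to $nL/(2\varepsilon^2)$ as $n$ grows with $\delta\ge1/n$. They proved a matching lower bound for elimination algorithms. Their algorithm stores all the coins.

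**Instance-dependent bounds.** Assadi and Wang [2] showed that the offline benchmark, roughly $\sum_{i:\mu_i<\mu^*}(\mu^*-\mu_i)^{-2}$, is unattainable in one pass with memory $o(n)$. Their positive result needs random arrival order and advance information about the gaps. Other algorithms that approach this benchmark use $O(\log(1/\varepsilon))$ passes [4] or $O(\log n)$ passes [5].

To my knowledge, neither the optimal constant nor the correct instance-dependent benchmark was known for one pass.

### 1.3 New results

**Theorem 1 (worst case).** Given $n,\varepsilon,\delta$, there is a one-pass PAC algorithm with memory 1 that on every run satisfies
$$N\le\Big(1+C\min\{1,(n\varepsilon)^{-1/7}\}\Big)\frac{nL}{2\varepsilon^2}+\frac{Cn}{\varepsilon}.$$

This is always $O(nL/\varepsilon^2)$, so it contains the bounds of [1] and [4] quoted above.

The instance-dependent bounds compare each coin with the best coin *so far*. Put
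$$M_i=\max_{r\le i}\mu_r,\qquad g_i=M_i-\mu_i+\varepsilon,\qquad H=\sum_i\frac1{g_i^2},\qquad G=\sum_i\frac{\ln(eg_i/\varepsilon)}{g_i^2}.$$
Let $B$ be the number of distinct values of $\lfloor M_i/\varepsilon\rfloor$. Then $B\le2/\varepsilon$. Also $B\le\varepsilon^2H$, because each value first occurs at a coin with $g_i=\varepsilon$.

An instance is *$\kappa$-regular*, for $\kappa>0$, if $\kappa\le\mu_i\le1-\kappa-\varepsilon$ for all $i$. For such an instance put
$$K=\sum_i\frac1{\mathrm{kl}(\mu_i,M_i+\varepsilon)}.$$

**Theorem 2 (instance upper bound).** For each $\eta\in(0,1/100]$ there is a one-pass PAC algorithm with memory 1, given only $\varepsilon,\delta,\eta$, such that on every instance
$$\mathbb EN\le(1+C\eta)\frac{LH}2+\frac{CG}{\eta^3}+\frac{CBL}{\eta^5\varepsilon^2}.$$
On $\kappa$-regular instances the first term may be replaced by $(1+C\eta/\kappa)LK$. In particular, $\eta=1/100$ gives, on every instance,
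$$\mathbb EN=O\Big(\sum_i\frac1{g_i^2}\ln\frac{g_i}{\varepsilon\delta}\Big).$$

For example, let the biases be independent and uniform on $[0,1]$. Coin $i$ is a record with probability $1/i$. Integrating over the other case gives $\mathbb EH\le\mathbb EG\le2n/\varepsilon+(1+\ln n)/\varepsilon^2$. For large $n$ the cost is therefore $O(nL/\varepsilon)$, a factor $1/\varepsilon$ below that of [1, 4].

**Theorem 3 (instance lower bound).** Every one-pass gap-correct algorithm with memory $m$ satisfies, on every $\kappa$-regular Bernoulli instance and for every $\eta\in(0,1/100]$,
$$\mathbb EN\ge(1-C\eta/\kappa)LK-\frac{C(m+1)BL}{\eta^2\varepsilon^2}.$$

**Corollary 4 (instance optimality).** Fix $\varepsilon$ and $\kappa$. Let $\delta\to0$ and $n\to\infty$ at any relative rate. A single one-pass algorithm with memory 1 has $\mathbb EN\le(1+o(1))LK$, uniformly over $\kappa$-regular Bernoulli instances. On each such instance, every one-pass gap-correct algorithm with memory $o(n)$ has $\mathbb EN\ge(1-o(1))LK$.

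**Corollary 5 (exact worst-case constants).** Let $\varepsilon\to0$ and $n\varepsilon\to\infty$. The optimal worst-case value of $\mathbb EN$ is $(c+o(1))\,nL/\varepsilon^2$, with $c$ given below. For gap-correct algorithms, the worst case is over instances with gap at least $\varepsilon$.

| | Guarantee | Access | Confidence | $c$ |
|---|---|---|---|---|
| (a) | gap-correct | one pass, memory $1\le m=o(n)$ | any $\delta\le1/2$ | $1/2$ |
| (b) | PAC | one pass with memory 1, or offline | any $\delta\le1/2$ | $1/2$ |
| (c) | gap-correct | two passes with memory 1, or offline | $\delta\to0$ | $1/8$ |

Finally, the logarithm in $G$ cannot be removed.

**Proposition 6.** Let $\delta=1/4$, let $\varepsilon$ be sufficiently small, and let $n=2k+1$ with $k\ge\varepsilon^{-2}$. For every one-pass gap-correct algorithm with memory at most $k/8$, some instance with gap $1/4$ has $\mathbb EN=\Omega(H\ln(1/\varepsilon))$.

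### 1.4 Ideas and tools

As in [1], we keep one coin, the *king*. From [4] we take a stored estimate of the king's mean, confidence levels $\delta/j^2$ that restart with each new king, and the idea of randomizing to handle borderline coins.

The main new device is a random alarm. Each coin faces a one-sided sequential test that can only reject it. After each toss, an alarm may interrupt the test and trigger an accurate estimate of the coin. The alarm rate is set so that these estimates cost an $\eta$ fraction of the tests. Coins noticeably better than the king cannot consume many tosses without triggering an alarm and replacing the king. Almost all of the accuracy $\varepsilon$ and of the error probability $\delta$ can therefore go to the test, which yields the sharp constants.

The tests follow classical designs of Wald [9] and Lai and Robbins [10]. The lower bounds use the standard change of measure [6, 7], applied to prefixes of the stream in the spirit of [2]. The offline lower bounds in Corollary 5 are routine applications of that method.

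We use Hoeffding's inequalities [8]. If $X\in[0,1]$ has mean $\mu$, then $\mathbb Ee^{\lambda(X-\mu)}\le e^{\lambda^2/8}$. For the average $\bar X_t$ of $t$ independent copies and $x\le\mu$,
$$\Pr(\bar X_t\le x)\le e^{-t\,\mathrm{kl}(x,\mu)}\le e^{-2t(\mu-x)^2},$$
and symmetrically for the upper tail. We also use Ville's inequality: a nonnegative supermartingale started at 1 ever reaches $1/\alpha$ with probability at most $\alpha$.

## 2. The algorithm

Fix $\eta\in(0,1/100]$ and set
$$\gamma=\eta\varepsilon,\qquad\alpha=\frac{\eta\delta}{200},\qquad\Lambda=\ln\frac1\alpha,\qquad T_j=\Big\lceil\frac{\ln(j^2/\alpha)}{2\gamma^2}\Big\rceil.$$

The algorithm stores a king, a *level* $\theta$ and a counter $j$. Initially there is no king, $\theta=-1$ and $j=1$.

A *screen* is a rule, depending on $\theta$, that reads successive tosses of one coin and may at some point reject it. It is *safe* if, when run indefinitely, it rejects any coin of mean at least $\theta+\varepsilon$ with probability at most $(1-\eta)\delta$. Theorems 1 and 2 use different screens.

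> **For each arriving coin, repeat:**
>
> 1. Toss the coin once and give the result to the screen. This is a *screening toss*.
> 2. With probability $\eta/T_j$, independently, **audit** the coin: toss it $T_j$ fresh times and let $\hat\mu$ be the average.
>    - If $\hat\mu\ge\theta+2\gamma$, **promote** it: make it king, and set $\theta\leftarrow\hat\mu-\gamma$ and $j\leftarrow1$.
>    - Otherwise discard it and set $j\leftarrow j+1$.
>
>    After an audit, move to the next coin.
> 3. If there was no audit and the screen rejects, discard the coin and move to the next one.
>
> **At the end, output the king.**

Each coin is audited at most once, so $j\le n$ at every toss and $\mathbb EN<\infty$. Each promotion raises the level by at least $\gamma$. After any audit, the level is at least $\hat\mu-2\gamma$. Conditionally on the past, an audit of a coin of mean $\mu$ satisfies
$$\Pr(\hat\mu\ge\mu+x\gamma),\ \ \Pr(\hat\mu\le\mu-x\gamma)\ \le\ (\alpha/j^2)^{x^2}\qquad(x\ge0).\tag{1}$$

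Call a coin **low** if $\mu\le\theta+3\gamma$ when it arrives, and **high** otherwise. By (1), an audited high coin is promoted to a level in $[\mu-2\gamma,\mu]$ with probability at least $1/2$.

**Lemma 7 (correctness).** With a safe screen, the algorithm outputs a coin of mean greater than $\mu^*-\varepsilon$, except with probability at most $\delta-45\alpha$.

*Proof.* Let $b=\mu^*-\varepsilon\ge-1$ and fix a best coin. Suppose $\theta\le b$ when it arrives. It is rejected with probability at most $(1-\eta)\delta$. Otherwise it is audited, and except with probability $\alpha$ the level then becomes at least $\mu^*-3\gamma>b$. So the final level exceeds $b$, except with probability $(1-\eta)\delta+\alpha$.

If the final level exceeds $b$ but the output is wrong, some coin of mean $\mu\le b$ was promoted to a level above $b$. Consider an audit of a coin with $\mu\le b$ in state $(\theta,j)$. Let $q$ be the conditional probability of such a promotion, and put $x=(\max\{b,\theta\}-\mu)/\gamma\ge0$. The promotion requires $\hat\mu\ge\mu+(1+x)\gamma$, so (1) gives
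$$q\le\alpha j^{-2}e^{-x}.$$

Let $\varphi(z)=e^{-|z-b|/\gamma}$. The levels visited in a run are $\gamma$-separated, so their $\varphi$-values sum to at most $2/(1-e^{-1})<3.2$.

*Low coins.* Here $x\ge|\theta-b|/\gamma-3$, so $q\le e^3\alpha j^{-2}\varphi(\theta)$. Each state $(\theta,j)$ has at most one audit. These values of $q$ therefore sum to at most $3.2\,e^3(\pi^2/6)\alpha<106\alpha$.

*High coins.* Here $\theta<\mu\le b$, so $x=(b-\mu)/\gamma$. With probability at least $1/2$ the coin is promoted to a level $\theta'$ with $\varphi(\theta')\ge e^{-x-2}$. Hence
$$q\le2e^2\alpha\;\mathbb E[\varphi(\theta')\mathbf 1_{\text{promotion}}\mid\text{past}].$$
These values of $q$ have expected sum at most $6.4\,e^2\alpha<48\alpha$.

The total error is at most $(1-\eta)\delta+155\alpha=\delta-45\alpha$. ∎

Let $S_{\rm lo}$ and $S_{\rm hi}$ count the screening tosses of low and high coins, and let $S=S_{\rm lo}+S_{\rm hi}$. Let $R$ be the number of promotions. Levels after a promotion lie in $[-\gamma,1-\gamma]$, so $R\le\min\{n,2/\gamma\}$.

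**Lemma 8 (accounting).** For any screen,
$$\mathbb EN\le(1+C\eta)\,\mathbb ES_{\rm lo}+\frac{C\Lambda\,\mathbb ER}{\eta\gamma^2}.\tag{2}$$
Moreover, with probability at least $1-2\alpha$,
$$N\le(1+C\eta)S_{\rm lo}+\frac{C\Lambda}\eta\Big(\frac R{\gamma^2}+T_n\Big).\tag{3}$$

*Proof.* Let $A$ count all audit tosses, so that $N=S+A$. Let $P$ count the tosses in audits that end in promotion.

Since $\ln j\le\ln(1/\eta)+\eta j$ and $\ln(1/\eta)\le\Lambda$, we have $T_j\le(2\Lambda+\eta j)/\gamma^2$. A promotion at counter $j$ is the last of $j$ audits at one level, each costing at least $1/\gamma^2$. Summing over promotions gives
$$P\le2\Lambda R/\gamma^2+\eta A.\tag{4}$$

Each iteration of the loop adds $T_j$ to $A$ with probability $\eta/T_j$. Each iteration on a high coin adds $T_j$ to $P$ with probability at least $\eta/(2T_j)$. Thus $\mathbb EA=\eta\,\mathbb ES$ and $\mathbb EP\ge\eta\,\mathbb ES_{\rm hi}/2$. By (4),
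$$\mathbb ES_{\rm hi}\le\frac{4\Lambda\,\mathbb ER}{\eta\gamma^2}+2\eta\,\mathbb ES.$$
Together with $\mathbb EN=(1+\eta)\mathbb ES$, this gives (2).

For $u\in[0,1]$ we have $e^u-1\le2u$ and $1-e^{-u}\ge u/2$. Take $u=T_j/T_n$. The increments in one iteration then satisfy $\mathbb Ee^{\Delta A/T_n}\le1+2\eta/T_n$ and, for a high coin, $\mathbb Ee^{-\Delta P/T_n}\le1-\eta/(4T_n)$. Hence
$$\exp\frac{A-2\eta S}{T_n}\qquad\text{and}\qquad\exp\frac{\eta S_{\rm hi}/4-P}{T_n}$$
are supermartingales over the iterations. By Ville's inequality, with probability at least $1-2\alpha$,
$$A\le2\eta S+\Lambda T_n\qquad\text{and}\qquad\eta S_{\rm hi}/4\le P+\Lambda T_n.$$
With (4), this yields $S_{\rm hi}\le8\eta S+(8\Lambda/\eta)(R/\gamma^2+T_n)$. Rearranging gives (3). ∎

## 3. Proof of Theorem 1

Set $\eta=\frac1{100}\min\{1,(n\varepsilon)^{-1/7}\}$, so that $\eta\ge n^{-1/7}/100$. It suffices to give an algorithm that, with probability at least $1-\delta$, is correct and satisfies
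$$N\le(1+C\eta)\frac{nL}{2\varepsilon^2}+\frac{Cn}\varepsilon.\tag{5}$$
We then stop the algorithm whenever it is about to exceed this bound.

### Case 1: $L\le4\eta^{-2}\ln(2n)$

Let $L'=\ln\frac1{(1-\eta)\delta}\le(1+C\eta)L$. For a screening toss $X$, put $Y=\theta+\varepsilon/2-X$. The screen rejects as soon as the sum of the $Y$'s of the current coin reaches $L'/(4\varepsilon)$.

If $\mu\ge\theta+\varepsilon$, then $\mathbb Ee^{4\varepsilon Y}\le e^{-2\varepsilon^2+2\varepsilon^2}=1$. By Ville's inequality the screen is safe.

For a low coin, $\mathbb EY\ge\varepsilon/2-3\gamma$, so $\mathbb Ee^{8\gamma(\varepsilon/2-4\gamma-Y)}\le1$. Apply Ville's inequality to the product of these factors over all screening tosses of low coins. Since $Y\le2$, the $Y$'s of any one coin sum to at most $L'/(4\varepsilon)+2$. So with probability at least $1-\alpha$,
$$\Big(\frac\varepsilon2-4\gamma\Big)S_{\rm lo}\le n\Big(\frac{L'}{4\varepsilon}+2\Big)+\frac\Lambda{8\gamma}.$$

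Combine this with Lemma 7 and (3). With probability at least $1-\delta$, the output is correct and
$$N\le(1+C\eta)\frac{nL}{2\varepsilon^2}+\frac{Cn}\varepsilon+\frac{C\Lambda\min\{n,1/\gamma\}}{\eta\gamma^2}+\frac{C\Lambda T_n}\eta.$$

We have $\Lambda\le CL\ln(1/\eta)$ and, in this case, $T_n\le C\eta^{-4}\varepsilon^{-2}\ln(2n)$. After division by $nL/\varepsilon^2$, the last two terms are at most
$$C\ln\frac1\eta\cdot\min\Big\{\eta^{-3},\frac{\eta^{-4}}{n\varepsilon}\Big\}\qquad\text{and}\qquad\frac{C\ln(1/\eta)\ln(2n)}{\eta^5n}.$$
The first is $O(\eta)$, because either $\eta=1/100$ or $1/(n\varepsilon)=(100\eta)^7$. The second is at most $C\eta\,n^{-1/7}\ln^2(2n)=O(\eta)$. This proves (5).

### Case 2: $L>4\eta^{-2}\ln(2n)$

Here union bounds are cheap and no alarm is needed. Start at $\theta=-1$. Toss each coin
$$t=\Big\lceil\frac{L+2}{2(\varepsilon-4\gamma)^2}\Big\rceil$$
times, and discard it if the average is at most $\theta+4\gamma$. Otherwise audit it with $T=\lceil L/\gamma^2\rceil$ fresh tosses and apply the same promotion rule.

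Let $k=\lceil4/\eta^2\rceil$. Each of the following events has probability at most $\delta/4$.

- Some audit errs by more than $\gamma$. This has probability at most $2ne^{-2L}$.
- A fixed best coin arrives with $\mu^*\ge\theta+\varepsilon$ and is not audited. This has probability at most $e^{-L-2}$.
- At least $k$ low coins are audited. Each low coin is audited with conditional probability at most $e^{-2t\gamma^2}\le e^{-\eta^2L}$. So this has probability at most $(ne^{-\eta^2L})^k\le\delta^3$.

Outside these events, the final level exceeds $\mu^*-\varepsilon$ and is at most the king's mean, so the output is correct. Also, every audit of a high coin is a promotion, so
$$N\le nt+T\min\{n,\ 2/\gamma+k\}.$$
The first term is at most $n+(1+C\eta)nL/(2\varepsilon^2)$, since $2/L\le\eta$. The second, divided by $nL/\varepsilon^2$, is at most $C\min\{\eta^{-2},\eta^{-4}/(n\varepsilon)\}=O(\eta)$. This proves (5) and Theorem 1. ∎

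## 4. Proof of Theorem 2

### 4.1 A fact about relative entropy

For $x<y$ put $\sigma(x,y)=(y-x)^2/\mathrm{kl}(x,y)$, and let $v(u)=u(1-u)$. Since $\partial_y\mathrm{kl}(x,y)=(y-x)/v(y)$,
$$\frac1{\sigma(x,y)}=\int_0^1\frac{s\,ds}{v(x+s(y-x))}.$$
Thus $\sigma\le1/2$ always. On $[\kappa,1-\kappa]$, the function $v$ is 1-Lipschitz and at least $\kappa/2$. So for arguments in this interval, $\sigma\ge\kappa$ and
$$\sigma(x',y')\le(1+2z/\kappa)\,\sigma(x,y)\qquad\text{whenever }|x-x'|,|y-y'|\le z.\tag{6}$$
In particular, $\kappa H\le K\le H/2$ on $\kappa$-regular instances.

### 4.2 The screen

Let $y=\theta+\varepsilon$. The screen has two consecutive stages, which use separate tosses. In each stage, $\bar X_t$ denotes the average of that stage's first $t$ tosses.

**Stage 1** ends at the first $t\in\{1,2,4,\dots\}$ with
$$\bar X_t\le\theta+4\gamma-r_t,\qquad r_t=\sqrt{\frac{\max\{0,\ln(1/(t\gamma^2))\}}t}.$$

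**Stage 2** rejects at once if $y>1$. Otherwise put $z_k=(1+\eta)^k/\gamma^2$ and $t_k=\lceil z_k\rceil$ for $k\in\mathbb Z$. It rejects at time $t_k$ if
$$\bar X_{t_k}<y\qquad\text{and}\qquad t_k\,\mathrm{kl}(\bar X_{t_k},y)\ge L+\ln\big(8(1+|k|)^2\big).$$

If $\mu\ge y$, Hoeffding's relative-entropy bound shows that Stage 2 rejects with probability at most $\sum_k\delta/(8(1+|k|)^2)<\delta/2$. So the screen is safe, and the algorithm is PAC by Lemma 7.

The purpose of Stage 1 is to keep the level close to the running maximum.

**Lemma 9 (tracking).** Let a coin of mean $\mu$ arrive in any state, and let $\theta'$ be the level after it is processed. Then $\mathbb E[(\mu-\theta')_+^2]\le C\gamma^2$.

*Proof.* We show that $\Pr(\mu-\theta'>(4+x)\gamma)\le Cx^{-4}$ for $x\ge1$. Integrating this tail proves the lemma.

If the coin is audited, the event requires $\hat\mu<\mu-x\gamma$. By (1), this has probability at most $e^{-x^2}$.

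If the coin is rejected, the event requires that $\mu>\theta+(4+x)\gamma$ and that Stage 1 ends. Write $u=t\gamma^2$. For such $\mu$, Stage 1 ends at time $t$ with probability at most
$$e^{-2t(x\gamma+r_t)^2}\le u^2e^{-2ux^2}=x^{-4}\,(ux^2)^2e^{-2ux^2}.$$
The values $ux^2$ form a geometric sequence of ratio 2, so these bounds sum to at most $Cx^{-4}$. ∎

**Lemma 10 (screening time).** Suppose $\varepsilon-3\gamma\le h\le\theta+\varepsilon-\mu$. Put $d=\mathrm{kl}(\mu+\eta h,\mu+h)$, with $d=\infty$ if $\mu+h\ge1$. The expected time for the uninterrupted screen to reject a coin of mean $\mu$ is at most
$$\frac{(1+\eta)^2L}d+\frac{C\ln(h/\gamma)}{\eta^2h^2}.$$

*Proof.* Note that $h\le2$, that $h/\gamma\ge\eta^{-1/2}\ge10$, and that $d\ge2(1-\eta)^2h^2$.

*Stage 1.* Put $a=h-\varepsilon+4\gamma$. Then $\gamma\le a\le h$ and $\theta+4\gamma\ge\mu+a$. Also $a\ge\eta h$, because $(1-\eta)h\ge(1-\eta)(1-3\eta)\varepsilon\ge\varepsilon-4\gamma$.

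Let $\tau=8a^{-2}\ln(ea/\gamma)$. For $t\ge\tau$ we have $r_t\le a/2$, so the check at time $t$ fails with probability at most $e^{-ta^2/2}$. The expected length of Stage 1 is therefore at most $C\tau\le C\eta^{-2}h^{-2}\ln(h/\gamma)$.

*Stage 2.* We may assume $y\le1$. For a large absolute constant $C_0$, put
$$z^*=\frac{(1+\eta)L}d+\frac{C_0\ln(h/\gamma)}{\eta^2h^2}.$$
Suppose $z_k\ge z^*$, and let $u=z_kh^2\ge C_0\eta^{-2}\ln(h/\gamma)$. Then $|k|\le(2/\eta)(\ln u+2\ln(h/\gamma))$, so
$$\ln\big(8(1+|k|)^2\big)\le C\big(\ln u+\ln(h/\gamma)\big)\le\eta u.$$
The last step holds for large $C_0$, using $\ln u\le\sqrt u\le\eta u/\sqrt{C_0}$. On the other hand,
$$t_kd\ge\frac{z_kd}{1+\eta}+\frac{\eta z_kd}{1+\eta}\ge L+\eta u.$$
So the screen rejects at time $t_k$ unless $\bar X_{t_k}>\mu+\eta h$.

The first checkpoint with $z_k\ge z^*$ occurs by time $(1+\eta)z^*+1$. For every integer $s$ from that checkpoint on, there is such a checkpoint in $[s/2,s]$. So Stage 2 lasts longer than $s$ with probability at most $e^{-s\eta^2h^2}$. Summing over $s$ bounds its expected length by $(1+\eta)z^*+1+\eta^{-2}h^{-2}$. ∎

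### 4.3 The cost of low coins

Let $\theta_i$ be the level when coin $i$ arrives, and let $D=(M_i-\theta_i)_+$. Coin 1 is high. If coin $i\ge2$ is low, then $D\le\max\{3\gamma,(M_{i-1}-\theta_i)_+\}$. Apply Lemma 9 to a fixed earlier coin of mean $M_{i-1}$. Since levels never decrease,
$$\mathbb E[D^2\mathbf 1_{\rm low}]\le C\gamma^2,\qquad\text{and hence}\qquad\mathbb E[(1+2D/\varepsilon)^2\mathbf 1_{\rm low}]\le1+C\eta.\tag{7}$$

For a low coin, use Lemma 10 with
$$h=g_i-D=\min\{M_i,\theta_i\}+\varepsilon-\mu_i.$$
This choice is admissible, and $1\le g_i/h\le1+2D/\varepsilon$. Alarms only shorten screening. By (7) and $d\ge2(1-\eta)^2h^2$, coin $i$ contributes to $\mathbb ES_{\rm lo}$ at most
$$(1+C\eta)\frac L{2g_i^2}+\frac{C\ln(g_i/\gamma)}{\eta^2g_i^2}.\tag{8}$$

On a $\kappa$-regular instance we have $D\le g_i\le1$, and (6) gives
$$\frac1d\le\frac{(1+2D/\varepsilon)^2\,\big(1+2(\eta+D)/\kappa\big)}{(1-\eta)^2\,\mathrm{kl}(\mu_i,M_i+\varepsilon)}.$$
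Moreover $D(1+2D/\varepsilon)^2\le D+4D/\varepsilon+4D^2/\varepsilon^2$. By (7), this has expectation $O(\eta)$ on the event that coin $i$ is low. So the first term of (8) may be replaced by $(1+C\eta/\kappa)L/\mathrm{kl}(\mu_i,M_i+\varepsilon)$.

Summing over $i$ and using $\ln(g_i/\gamma)\le\eta^{-1}\ln(eg_i/\varepsilon)$, we obtain
$$\mathbb ES_{\rm lo}\le(1+C\eta)LH/2+C\eta^{-3}G.\tag{9}$$
In the regular case the first term may be replaced by $(1+C\eta/\kappa)LK$.

### 4.4 The number of promotions

Call a promotion *sound* if the new level is at most the promoted coin's mean. An audit at counter $j$ gives an unsound promotion with probability at most $\alpha/j^2$. These bounds sum to at most $2\alpha$ per level. So the expected number of unsound promotions is at most $2\alpha(\mathbb ER+1)$.

Split the stream into the $B$ blocks on which $\lfloor M_i/\varepsilon\rfloor$ is constant. Let coin $r$ begin a block, and let $\theta'$ be the level after it is processed. Every coin in the block has mean below $\mu_r+\varepsilon$. The block therefore contains at most
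$$1+\frac{(\mu_r-\theta')_++\varepsilon}\gamma$$
sound promotions. By Lemma 9, this has expectation at most $C/\eta$. Hence $\mathbb ER\le CB/\eta$.

Insert this bound, (9) and $\Lambda\le CL/\eta$ into (2). This gives the two main bounds of Theorem 2. The final assertion follows from $B\le\varepsilon^2H$. ∎

## 5. Lower bounds

We may assume that $\mathbb EN<\infty$ on the instance in question. We even allow the algorithm to output the index of a coin it has discarded.

By *time $t$* we mean the moment when coin $t+1$ arrives or the algorithm halts, whichever comes first. On halting, all coins count as discarded. Let $N_i^t$ be the number of tosses of coin $i$ up to time $t$.

Consider two Bernoulli instances that differ only in coin $i$, whose mean is $p$ in one and $y\in(0,1)$ in the other. Let $E$ be an event of the run on which coin $i$ has been discarded by time $t$. Then
$$\mathbb E_p[N_i^t]\;\mathrm{kl}(p,y)\ \ge\ \mathrm{kl}\big(\Pr\nolimits_p(E),\Pr\nolimits_y(E)\big).\tag{10}$$

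This is the standard change-of-measure inequality [6, Lemma 1], applied to coin $i$ alone. Indeed, reveal in advance the algorithm's random bits and all outcomes of the other coins. Then $N_i^t$ is a stopping time for the outcomes of coin $i$, and $E$ is determined at that time. By Wald's identity, the left side of (10) is the expected log-likelihood ratio of the stopped sequence. Data processing gives (10).

**Lemma 11.** Consider a one-pass gap-correct algorithm with memory $m$, a Bernoulli instance $\mu$, and an index $t$ with $M_t+\varepsilon<1$. There are $q_1,\dots,q_t\ge0$ with $\sum_iq_i\le m+1$ such that, for all $i\le t$ and $\beta\in(0,1]$,
$$\mathbb E_\mu[N_i^t]\;\mathrm{kl}(\mu_i,M_t+\varepsilon)\ \ge\ L-\beta-q_i\big(L+\ln(1/\beta)\big).$$
For $t=n$ the same holds for offline algorithms, with $\sum_iq_i\le1$.

*Proof.* Let $\nu$ agree with $\mu$ on the first $t$ coins and have mean 0 afterwards. The runs on $\mu$ and $\nu$ have the same law up to time $t$.

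Let $E_i$ be the event that coin $i$ is discarded by time $t$ and is not output. Put $q_i=1-\Pr_\nu(E_i)$. At most $m$ coins are retained at time $t$, and none if $t=n$. At most one coin is output. This gives the bounds on $\sum_iq_i$.

Now raise the mean of coin $i$ in $\nu$ to $M_t+\varepsilon$. It becomes the best coin with gap at least $\varepsilon$, so $E_i$ has probability at most $\delta$. By (10), the left side of the claim is at least $(1-q_i)L-\mathrm{Ent}(q_i)$, where $\mathrm{Ent}$ is the binary entropy in nats. Finally,
$$\mathrm{Ent}(q)\le q\ln(e/q)\le\beta+q\ln(1/\beta),$$
where the second inequality is the tangent bound at $q=\beta$. ∎

**Proof of Theorem 3.** Put $\gamma=\eta\varepsilon$. Split the stream into blocks on which $\lfloor M_i/\gamma\rfloor$ is constant. There are at most $2B/\eta$ blocks.

If $i$ lies in the block ending at $t$, then $0\le M_t-M_i\le\gamma$. By (6),
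$$2\varepsilon^2\le\mathrm{kl}(\mu_i,M_t+\varepsilon)\le(1+\eta)^2(1+2\eta/\kappa)\,\mathrm{kl}(\mu_i,M_i+\varepsilon).$$
Apply Lemma 11 at $t$ with $\beta=\eta$. The expected number of tosses of the coins in this block is at least
$$(1-C\eta/\kappa)\sum_{i\in\text{block}}\frac L{\mathrm{kl}(\mu_i,M_i+\varepsilon)}-\frac{(m+1)(L+\ln(1/\eta))}{2\varepsilon^2}.$$
Sum over the blocks and use $L+\ln(1/\eta)\le CL/\eta$. ∎

**Proof of Proposition 6.** Consider the following instances.

- $I$ has one coin of mean $1/2$, followed by $2k$ coins of mean $1/4$.
- $J$ is $I$ with the last $k$ means raised to $1/2$.
- $J_i$, for $2\le i\le k+1$, is $J$ with the mean of coin $i$ raised to $3/4$.

The instances $I$ and $J_i$ have gap $1/4$ and $H=O(k)$. Assume $\mathbb E_IN\le\frac k8\ln(1/\varepsilon)$, since otherwise we are done.

The runs on $I$ and $J$ agree up to time $k+1$. By Markov's inequality, there is an $i\in\{2,\dots,k+1\}$ such that $\mathbb E_JN_i^{k+1}\le\frac14\ln(1/\varepsilon)$ and coin $i$ is retained at time $k+1$ with probability at most $1/4$.

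We claim that $\Pr_J(N\le ck/\varepsilon^2)\le1/2$ for a small absolute constant $c>0$. For each of the last $k$ coins $r$, let $F_r$ be the event that $r$ is tossed at most $100c/\varepsilon^2$ times and is not output. If the mean of $r$ is raised to $1/2+\varepsilon$, then $F_r$ has probability at most $1/4$. The event depends on coin $r$ only through its first $100c/\varepsilon^2$ outcomes. So Pinsker's inequality gives $\Pr_J(F_r)\le1/3$ for small $c$. When $N\le ck/\varepsilon^2$, at least $0.99k-1$ of the events $F_r$ occur. The claim follows by Markov's inequality.

Let $E$ be the event that coin $i$ is discarded by time $k+1$ and $N>ck/\varepsilon^2$. Then $\Pr_J(E)\ge1/4$. Since $\mathrm{kl}(1/4,3/4)<1$, inequality (10) gives
$$\frac14\ln\frac1\varepsilon\ \ge\ \frac14\ln\frac1{\Pr_{J_i}(E)}-\ln2.$$
So $\Pr_{J_i}(E)\ge\varepsilon/16$, and $\mathbb E_{J_i}N\ge ck/(16\varepsilon)=\Omega(k\ln(1/\varepsilon))$. ∎

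## 6. Proofs of the corollaries

**Corollary 4.** On $\kappa$-regular instances,
$$K\ge\kappa H\ge\kappa n,\qquad G\le H\ln(e/\varepsilon),\qquad B\le2/\varepsilon.$$
Hence $G/(LK)\to0$ and $(m+1)B/(\varepsilon^2K)\to0$, uniformly. Let $\eta\to0$ sufficiently slowly in Theorems 2 and 3. ∎

**Corollary 5.** Theorem 1 gives the upper bounds in (a) and (b).

For the lower bounds, apply Lemma 11 as follows and sum over $i\le n-1$.

- For (a), take $\mu=(\frac12,\dots,\frac12,\frac12+\varepsilon)$, $t=n-1$ and $\beta=(m+1)/n$.
- For (b), take $\mu=(\frac12,\dots,\frac12)$, $t=n$ and $\beta=1/n$.
- For (c), take $\mu=(\frac12-\varepsilon,\dots,\frac12-\varepsilon,\frac12)$, $t=n$ and $\beta=1/n$.

In each case the right sides sum to $(1-o(1))nL$, uniformly in $\delta\le1/2$. In (a) and (b) the divergence is $\mathrm{kl}(\frac12,\frac12+\varepsilon)=(2+o(1))\varepsilon^2$. In (c) it is $\mathrm{kl}(\frac12-\varepsilon,\frac12+\varepsilon)=(8+o(1))\varepsilon^2$.

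It remains to prove the upper bound in (c). In the first pass, run the algorithm of Theorem 1 with error probability $1/L$. This costs $O(n\varepsilon^{-2}\ln L)$ tosses. In the second pass, run the algorithm of Theorem 2 with error probability $\delta$. Feed it the stored winner first, followed by the other coins as they arrive. Its correctness does not depend on the outcome of the first pass.

If the stored winner is the best coin, the reordered stream has $B=1$, and $g_i\ge2\varepsilon$ for all $i\ge2$. Thus $H\le(n+3)/(4\varepsilon^2)$. In every case, $H,G\le n/\varepsilon^2$ and $B\le n$. The first pass errs with probability at most $1/L$, so
$$\mathbb EN\le(1+C\eta)\frac{(n+3)L}{8\varepsilon^2}+\frac{C(n+L)}{\eta^5\varepsilon^2}+\frac{Cn\ln L}{\varepsilon^2}.$$
Let $\eta\to0$ sufficiently slowly as $n,L\to\infty$. ∎

## 7. What remains open

The one-pass constant $1/2$ is established only when $n\varepsilon\to\infty$, a condition that the offline algorithm of [3] does not need. For $n\varepsilon=O(1)$, Theorem 1 gives the optimal order but not the constant. The exact instance-dependent constant is established only as $\delta\to0$. For fixed $\delta$, Proposition 6 shows that $LH$ is not attainable even up to a constant factor.

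## References

1. S. Assadi and C. Wang. Exploration with limited memory: streaming algorithms for coin tossing, noisy comparisons, and multi-armed bandits. STOC 2020. arXiv:2004.04666.
2. S. Assadi and C. Wang. Single-pass streaming lower bounds for multi-armed bandits exploration with instance-sensitive sample complexity. NeurIPS 2022.
3. A. Hassidim, R. Kupfer and Y. Singer. An optimal elimination algorithm for learning a best arm. NeurIPS 2020. arXiv:2006.11647.
4. T. Jin, K. Huang, J. Tang and X. Xiao. Optimal streaming algorithms for multi-armed bandits. ICML 2021. Corrected version: arXiv:2410.17835.
5. N. Karpov and C. Wang. Nearly tight bounds for exploration in streaming multi-armed bandits with known optimality gap. AAAI 2025. arXiv:2502.01067.
6. E. Kaufmann, O. Cappé and A. Garivier. On the complexity of best-arm identification in multi-armed bandit models. JMLR 17, 2016. arXiv:1407.4443.
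7. S. Mannor and J. N. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. JMLR 5, 2004.
8. W. Hoeffding. Probability inequalities for sums of bounded random variables. JASA 58, 1963.
9. A. Wald. Sequential tests of statistical hypotheses. Ann. Math. Statist. 16, 1945.
10. T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. Adv. Appl. Math. 6, 1985.
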